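# Convex $C^1$ extension from arbitrary subsets of Banach spaces, with sharp Lipschitz constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the $1$-jets on an arbitrary subset of a Hilbert space that have a convex $C^1$ extension. We also show that the extension can be chosen with the least possible Lipschitz constant. The criterion holds in all reflexive spaces, and it holds in a separable space exactly when the dual is separable. It also allows the derivative to be confined to any weak\* closed convex set. In a reflexive space, the sharp Lipschitz constant is always attained if and only if the norm is Gâteaux differentiable. In $\mathbb R^n$ this extends Mudarra's sharp Whitney theorem from the Euclidean norm to exactly the norms for which it is true. There our extensions are moreover real analytic wherever their values are not forced by the data.

## 1. Introduction

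Let $X$ be a real Banach space and $\emptyset\ne E\subset X$. A *jet* on $E$ is a pair $f:E\to\mathbb R$, $G:E\to X^*$. Throughout, an *extension* of the jet is a **convex, continuously Fréchet differentiable** function $F:X\to\mathbb R$ with $F=f$ and $DF=G$ on $E$. Put
$$
\ell_y(x)=f(y)+\langle G(y),x-y\rangle,\qquad m=\sup_{y\in E}\ell_y,\qquad L=\sup_{y\in E}\|G(y)\|.
$$
Every extension has $\operatorname{Lip}F\ge L$. We call it *sharp* if $\operatorname{Lip}F=L<\infty$. Two obvious necessary conditions for the existence of an extension are:

- **(C)** $\ell_y\le f$ on $E$, for every $y\in E$.
- **(Fin)** $m(x)<\infty$ for every $x\in X$.

When $L<\infty$, (C) implies (Fin).

### Known results

For compact $E\subset\mathbb R^n$ and continuous $G$, Azagra and Mudarra [AM17] proved that an extension exists if and only if (C) holds together with
$$
x,y\in E,\quad f(x)=\ell_y(x)\ \Longrightarrow\ G(x)=G(y). \tag{CW}
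$$
They extended this to compact subsets of Hilbert spaces, with $\operatorname{Lip}F\le5L$ [AM20]. Deck and Mudarra [DM25, Theorem 1.6] obtained sharp extensions from compact subsets of superreflexive spaces.

Arbitrary subsets of $\mathbb R^n$ were treated in [AM19], with conditions involving an auxiliary subspace and auxiliary cones. See [A19] for another criterion in $\mathbb R^n$. The theorems of [AM19] also prescribe the subspace of directions of coercivity,
$$
V_F=\operatorname{span}\{DF(x)-DF(x'):x,x'\in\mathbb R^n\}.
$$
The best Lipschitz result in this setting is due to Mudarra [M26, Theorem 1.1]. Its hypotheses are those of [AM19, Theorem 1.14], so it can be stated as follows.

> In Euclidean $\mathbb R^n$, if $G$ is nonconstant and the jet has a Lipschitz extension $H$, then it has a sharp extension $F$ with $V_F=V_H$.

For noncompact sets in infinite dimensions, the known criteria concern the smaller classes of functions whose derivatives are uniformly continuous, globally or on bounded sets [AM20, DM25]. The general $C^1$ problem is part of [DM25, Problem 1.1]. In [AM20] it was expected to require much more complicated conditions than in $\mathbb R^n$. To my knowledge it had not been solved in any infinite-dimensional space.

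### New results

Call $X$ *admissible* if it has an equivalent norm whose dual norm is locally uniformly rotund (LUR). Reflexive spaces and spaces with separable dual are admissible [DGZ].

For a finitely supported probability measure $\mu$ on $E$, let $b(\mu)$ denote its barycentre. We introduce an averaged form of (CW).

- **(ACW)** Let $y_j\in E$, and let $\mu_j$ be finitely supported probability measures on $E$. If $(b(\mu_j))$ converges in norm and $\int(f-\ell_{y_j})\,d\mu_j\to0$, then $(G(y_j))$ converges in norm.

**Theorem A.** *A jet on an arbitrary subset of an admissible space has an extension if and only if it satisfies* (C), (Fin) *and* (ACW).

We can also constrain the derivative. Affine functions are always assumed continuous, and $\ell'\in X^*$ denotes the slope of $\ell$. Define the convex sets
$$
\mathcal A=\{\ell\text{ affine}:\ell\le f\text{ on }E\},\qquad \Sigma=\{\ell':\ell\in\mathcal A\}.
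$$
A *constraint set* is a weak\* closed convex set $K\subset X^*$ containing $G(E)$. For such $K$, put
$$
M_K=\sup\{\ell\in\mathcal A:\ell'\in K\},\qquad Z_K=\{x\in X:m(x)=M_K(x)\},
$$
and consider the condition

- **(W$_K$)** If $x\in X$, $y_j\in E$ and $\ell_{y_j}(x)\to M_K(x)$, then $(G(y_j))$ converges in norm.

We omit the subscript when $K=X^*$.

**Theorem B.** *Let $X$ be admissible and let $K$ be a constraint set. There is an extension with $DF(X)\subset K$ if and only if* (C), (Fin) *and* (W$_K$) *hold. In that case, $Z_K$ is exactly the set on which all such extensions agree. Moreover, one such extension satisfies*
$$
DF(X)\subset K\cap\Sigma\subset\overline{DF(X)} \tag{1}
$$
*and, if $\dim X<\infty$, is real analytic on $X\setminus Z_K$.*

The closure in (1) is in norm. Every extension has $DF(X)\subset\Sigma$. Hence a constraint set $K$ equals $\overline{DF(X)}$ for some extension exactly when (C), (Fin) and (W$_K$) hold and $K\cap\Sigma$ is dense in $K$.

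**Theorem C.** *Let $(X,\|\cdot\|)$ be admissible. In* (a)–(c), *consider a jet that has an extension and satisfies $L<\infty$.*

(a) *For every $\varepsilon>0$ there is an extension with $\operatorname{Lip}F\le L+\varepsilon$.*

(b) *There is a sharp extension if the dual norm is LUR, or if $X$ is reflexive and its norm is Gâteaux differentiable off $0$.*

(c) *Let $X$ be reflexive and let $B$ be a bounded constraint set. If $E$ is bounded, or if $\Sigma\cap\operatorname{int}B\ne\emptyset$, there is an extension with $DF(X)\subset B$.*

(d) *If the dual norm is not strictly convex, some jet with $L=1$ has an extension but no sharp extension.*

In a reflexive space, the norm is Gâteaux differentiable off $0$ if and only if the dual norm is strictly convex. So (b) and (d) characterize the reflexive spaces in which sharpness can always be achieved. These include all Hilbert spaces and all $L^p$ with $1<p<\infty$.

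In (c) one may take $B=\overline{\operatorname{conv}}\,G(E)$ whenever $E$ is bounded, or $X=\mathbb R^n$ and $G(E)$ affinely spans $X^*$. A single extension is then sharp for all equivalent norms at once.

The next statement contains [M26, Theorem 1.1].

**Corollary D.** *Equip $\mathbb R^n$ with any norm that is differentiable off $0$. Suppose that $G$ is bounded and nonconstant and that the jet has an extension $H$. Then there is a sharp extension $F$ with $V_F=V_H$ that is real analytic outside the set on which all sharp extensions with this subspace agree. For every other norm, a sharp extension can fail to exist.*

Some hypothesis on $X$ is needed in Theorem A, and ours is optimal for separable spaces.

**Proposition E.** *If the conclusion of Theorem A holds in a Banach space $X$, then $X$ has an equivalent Fréchet differentiable norm. For separable $X$, that conclusion holds if and only if $X^*$ is separable.*

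### Method and tools

Every extension with derivatives in $K$ lies between $m$ and $M_K$. The main step, Theorem 3, inserts a convex function between two given convex functions. The inserted function is smooth off their contact set, and it agrees with the lower function to first order on that set.

We use basic convex analysis as in [Ph]. In particular:

- A finite convex function on $X$ that is lower semicontinuous or locally bounded above is locally Lipschitz, and it has a supporting affine function at every point.
- An everywhere Fréchet differentiable convex function is $C^1$.

We also use the following published results.

- **(T1)** On an admissible space, every continuous convex function is a uniform limit of convex $C^1$ functions [AM15, Theorem 1.1]. On $\mathbb R^n$ the approximants can be taken $C^\infty$ [A13].
- **(T2)** Every convex $h:\mathbb R^n\to\mathbb R$ can be written as $c\circ P+v$. Here $v$ is linear, $P$ is the orthogonal projection onto a subspace $V$, and $c:V\to\mathbb R$ is convex and coercive [AM19, Theorem 1.11].
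- **(T3)** Let $U\subset\mathbb R^n$ be open, $\varphi\in C^2(U)$, and $\eta:U\to(0,\infty)$ continuous. There is a real analytic $\psi$ on $U$ with $|\partial^\alpha(\psi-\varphi)|<\eta$ for $|\alpha|\le2$ [W34].

## 2. Inserting a smooth convex function

Gluing convex functions by smooth maxima is an idea from [A13] and [AM15]. We use a countable version of the regularized maximum of [De, Chapter I, §5].

**Lemma 1.** *Let $r\in\{1,\infty\}$. Let $u_k$, $k\ge0$, be convex $C^r$ functions on $X$ that converge to $u$ uniformly on a neighbourhood of each point. Let $0<\delta_k\to0$. Then there is a continuous convex function $S$ such that*
$$
\sup_k u_k\le S\le\sup_k(u_k+\delta_k)
$$
*and $S$ is $C^r$ on the open set $\Omega=\{\sup_k u_k>u\}$. If $X=\mathbb R^n$, $r=\infty$ and all $D^2u_k$ are positive definite, then $D^2S$ is positive definite on $\Omega$.*

*Proof.* Take independent random variables $\xi_k$ with a common $C^\infty$ density supported in $[0,1]$, and set
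$$
S(x)=\mathbb E\,\sup_k\big(u_k(x)+\delta_k\xi_k\big).
$$
Convexity and the stated bounds are immediate. The upper bound is locally bounded, so $S$ is continuous.

Let $x_0\in\Omega$. Choose $i$ and $\gamma>0$ with $u_i(x_0)>u(x_0)+\gamma$. There are a neighbourhood of $x_0$ and an integer $N\ge i$ such that, on this neighbourhood,
$$
u_k+\delta_k<u+\gamma<u_i\qquad\text{for all }k>N.
$$
There $S=\Theta(u_0,\dots,u_N)$, where $\Theta(s)=\mathbb E\max_{k\le N}(s_k+\delta_k\xi_k)$. The function $\Theta$ is the convolution of the maximum with a smooth compactly supported kernel. So $\Theta$ is $C^\infty$, and $S$ is $C^r$ near $x_0$.

The function $\Theta$ is convex and nondecreasing in each variable, and $\Theta(s_0+t,\dots,s_N+t)=\Theta(s)+t$. Hence $\partial_k\Theta\ge0$ and $\sum_k\partial_k\Theta=1$. In the setting of the last assertion, the chain rule gives $D^2S\ge\sum_k(\partial_k\Theta)D^2u_k>0$. ∎

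The next lemma is essentially contained in [A13]. We include a short proof.

**Lemma 2.** *A convex function on $\mathbb R^n$ that is coercive after subtracting an affine function is a uniform limit of $C^\infty$ functions with positive definite Hessians.*

*Proof.* By (T1), it suffices to treat a coercive convex $g\in C^\infty$. For suitable $\alpha>0$ and $\beta$ we have $g\ge q:=\alpha\sqrt{1+|x|^2}-\beta$. Given $\eta>0$, apply Lemma 1 to
$$
u_k=(1-4^{-k})g+4^{-k}q+\eta2^{-k},\qquad \delta_k=\eta2^{-k}.
$$
Here $D^2u_k>0$ and $u_k\to g$ locally uniformly. At each point, $u_k>g$ for large $k$, so $\Omega=\mathbb R^n$. Finally $g\le S\le g+2\eta$. ∎

**Theorem 3 (insertion).** *Let $X$ be admissible, let $m\le h$ be any two continuous convex functions on $X$, and let $\tau>0$. Put $U=\{m<h\}$. There is a continuous convex function $F$ on $X$ that equals $m$ off $U$, is $C^1$ on $U$, and satisfies*
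$$
\max\{m,\ h-4\tau\}<F<\min\Big\{h,\ m+\frac{(h-m)^2}{\tau}\Big\}\qquad\text{on }U. \tag{2}
$$
*If $\dim X<\infty$, then $F$ can be taken real analytic on $U$.*

*Proof.* For $k\ge0$ put
$$
d=h-m,\qquad t_k=2^{-k},\qquad \delta_k=\tau t_k^2,\qquad h_k=m+t_kd.
$$
Each $h_k=(1-t_k)m+t_kh$ is convex. By (T1), choose convex $C^1$ functions $u_k$ with
$$
h_k-3\delta_k\le u_k\le h_k-2\delta_k.
$$
Since $d$ is locally bounded, $u_k\to m$ locally uniformly. Let $F$ be the function given by Lemma 1. Then
$$
\sup_k(t_kd-3\tau t_k^2)\ \le\ \sup_ku_k-m\ \le\ F-m\ \le\ \sup_k(t_kd-\tau t_k^2). \tag{3}
$$
Where $d=0$, both outer terms of (3) vanish, so $F=m$.

Where $d>0$, the leftmost term is positive (take $k$ large) and at least $d-3\tau$ (take $k=0$). The rightmost term is at most $\max\{d-\tau,d/2\}<d$, and also at most $d^2/(4\tau)$. This proves (2). It also shows that $\Omega=U$ in Lemma 1, so $F$ is $C^1$ on $U$.

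Now let $X=\mathbb R^n$, and write $h=c\circ P+v$ as in (T2). The convex function $m-v$ is bounded above on each translate of $V^\perp$, and is therefore constant on it. So both $m-v$ and $h-v$ factor through $P$, and it suffices to solve the problem on $V$. The case $V=\{0\}$ is trivial. We may thus assume that $h$ is coercive.

If $a\le m$ is affine, then $h_k-(1-t_k)a\ge t_kh$ is coercive. By Lemma 2, the $u_k$ can be chosen $C^\infty$ with positive definite Hessians. Then $F$ is $C^\infty$ on $U$, with $D^2F>0$ there. By (T3), there is a real analytic $\widetilde F$ on $U$ that has positive definite Hessian and still satisfies the strict inequalities (2). Set $\widetilde F=m$ off $U$. Since $m\le\widetilde F\le h$, the function $\widetilde F$ is continuous.

It remains to prove that $\widetilde F$ is convex. At every point it has a local supporting affine function. On $U$ this is its tangent plane, and off $U$ it is any supporting affine function of $m$.

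Suppose $\widetilde F$ is not convex. Restricting to a segment and subtracting the chord gives a continuous $\varphi$ on $[0,1]$ with $\varphi(0)=\varphi(1)=0$ and a positive maximum. Let $s\in(0,1)$ be its largest maximum point. A local affine support of $\varphi$ at $s$ has a local maximum at $s$, so it is constant. Hence $\varphi\ge\varphi(s)$ near $s$, contradicting the choice of $s$. ∎

## 3. Proofs of Theorems A and B

Conditions (C) and (Fin) are necessary, so we assume them throughout this section and the next. Then $m$ is continuous and convex. For every constraint set $K$,
$$
m\le M_K\ \text{ on }X,\qquad m=M_K=f\ \text{ on }E.
$$

Fix $y_0\in E$, and write $\sigma_K(v)=\sup_{p\in K}\langle p,v\rangle$. For affine $\ell$,
$$
\ell\le f(y_0)+\sigma_K(\cdot-y_0)\quad\Longrightarrow\quad\ell'\in K. \tag{4}
$$
Indeed, evaluating at $y_0+tv$ and letting $t\to\infty$ gives $\langle\ell',v\rangle\le\sigma_K(v)$ for all $v$. Weak\* separation then gives $\ell'\in K$. Since $M_K\le f(y_0)+\sigma_K(\cdot-y_0)$, it follows that
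$$
\ell\le M_K\quad\Longleftrightarrow\quad \ell\in\mathcal A\ \text{ and }\ \ell'\in K. \tag{5}
$$

We also note that
$$
x_j\to x,\quad \inf_j\ell_{y_j}(x_j)>-\infty\quad\Longrightarrow\quad (G(y_j))\text{ is bounded}. \tag{6}
$$
Indeed, $m\le c$ on some closed ball of radius $2r>0$ about $x$. So $r\|G(y_j)\|\le c-\ell_{y_j}(x_j)$ for large $j$.

The following is a version of Šmulyan's lemma.

**Lemma 4.** *The function $m$ is Fréchet differentiable at $x$ if and only if $(G(y_j))$ converges whenever $\ell_{y_j}(x)\to m(x)$. Consequently,* (W$_K$) *holds if and only if $m$ is Fréchet differentiable at every point of $Z_K$.*

*Proof.* Suppose $p=Dm(x)$ exists and $\ell_{y_j}(x)\to m(x)$. Given $\varepsilon>0$, there is $r>0$ such that, for $\|v\|\le r$,
$$
\langle G(y_j)-p,v\rangle\le m(x+v)-\ell_{y_j}(x)-\langle p,v\rangle\le\varepsilon r+m(x)-\ell_{y_j}(x).
$$
So $\limsup_j\|G(y_j)-p\|\le\varepsilon$, and $G(y_j)\to p$.

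Conversely, assume the convergence property. By interlacing, all these sequences $(G(y_j))$ have the same limit $p$. Passing to the limit in $\ell_{y_j}\le m$ gives $p\in\partial m(x)$.

Let $0\ne v_j\to0$, and choose $y_j$ with $\ell_{y_j}(x+v_j)\ge m(x+v_j)-\|v_j\|^2$. By (6), $(G(y_j))$ is bounded. Hence $\ell_{y_j}(x)\to m(x)$, and so $G(y_j)\to p$. Therefore
$$
0\le m(x+v_j)-m(x)-\langle p,v_j\rangle\le\langle G(y_j)-p,v_j\rangle+\|v_j\|^2=o(\|v_j\|).
$$

The last assertion follows because $\ell_y\le m\le M_K$, so (W$_K$) is vacuous outside $Z_K$. ∎

### Proof of Theorem B

*Necessity.* Let $F$ be an extension with $DF(X)\subset K$. Its tangent planes belong to $\mathcal A$, have slopes in $K$, and include all the $\ell_y$. Thus
$$
m\le F\le M_K. \tag{7}
$$
At $x\in Z_K$, the function $m$ lies between one of its supporting affine functions and $F$, and all three agree at $x$. So $m$ is Fréchet differentiable at $x$. Lemma 4 gives (W$_K$).

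*Sufficiency.* The function $M_K$ may take the value $+\infty$, so we first replace it by a continuous function. For $k\ge1$, let
$$
N_k=\max\big\{m,\ \sup\{\ell\in\mathcal A:\ell'\in K,\ \|\ell'\|\le k\}\big\},
$$
with $\sup\emptyset=-\infty$. These convex functions increase to $M_K$, and
$$
m(x)\le N_k(x)\le|m(x)|+|f(y_0)|+k\|x-y_0\|.
$$
Consequently
$$
h=\max\Big\{\sum_{k\ge1}2^{-k}N_k,\ \ \sup_{k\ge1}(N_k-k^2)\Big\}
$$
is convex and locally bounded, hence continuous. It satisfies $m\le h\le M_K$. The first entry of the maximum ensures that $\{h=m\}=Z_K$. The second ensures that $h-p$ is bounded below for every $p\in K\cap\Sigma$.

Let $F=F_\tau$ be given by Theorem 3 for $m$ and $h$. It is convex and $C^1$ off $Z_K$, and it is real analytic there if $\dim X<\infty$.

Let $z\in Z_K$. Since $h-m$ is locally Lipschitz and vanishes at $z$, (2) gives
$$
0\le F(x)-m(x)=O(\|x-z\|^2)\qquad(x\to z).
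$$
By Lemma 4, $m$ is Fréchet differentiable at $z$, and hence so is $F$. Thus $F$ is everywhere Fréchet differentiable, and $F\in C^1(X)$.

For $y\in E\subset Z_K$, we have $F\ge\ell_y$ with equality at $y$. So $F(y)=f(y)$ and $DF(y)=G(y)$.

The tangent planes of $F$ lie below $M_K$, so (5) gives $DF(X)\subset K\cap\Sigma$. If $p\in K\cap\Sigma$, then $F-p\ge h-p-4\tau$ is bounded below. Ekeland's variational principle gives $\inf_x\|DF(x)-p\|=0$. This proves (1).

By (7), all extensions with derivatives in $K$ agree on $Z_K$. If $x\notin Z_K$, then (2) shows that $F_\tau(x)>m(x)$ and that $F_\tau(x)\to m(x)$ as $\tau\to\infty$. So the extensions $F_\tau$ do not all agree at $x$. ∎

### Proof of Theorem A

By Theorem B with $K=X^*$, it suffices to show that (ACW) is equivalent to (W). By the Fenchel–Moreau theorem, the epigraph of $M$ is the closed convex hull of $\{(z,t):z\in E,\ t\ge f(z)\}$.

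Assume (ACW), and let $\ell_{y_j}(x)\to M(x)$. Then $M(x)=m(x)<\infty$. So there are finitely supported probability measures $\mu_j$ on $E$ with $b(\mu_j)\to x$ and $\limsup_j\int f\,d\mu_j\le M(x)$. By (6), $(G(y_j))$ is bounded, so $\ell_{y_j}(b(\mu_j))\to M(x)$. Therefore
$$
0\le\int(f-\ell_{y_j})\,d\mu_j=\int f\,d\mu_j-\ell_{y_j}(b(\mu_j))\longrightarrow0,
$$
and $(G(y_j))$ converges.

Assume (W), and let $y_j,\mu_j$ be as in (ACW), with $b_j=b(\mu_j)\to x$. Then
$$
\ell_{y_j}(b_j)=\int f\,d\mu_j-o(1)\ge M(b_j)-o(1)\ge m(b_j)-o(1).
$$
By (6), $(G(y_j))$ is bounded. Since $M$ is lower semicontinuous, we get $\liminf_j\ell_{y_j}(x)\ge M(x)$. As $\ell_{y_j}\le M$, it follows that $\ell_{y_j}(x)\to M(x)$. So $(G(y_j))$ converges. ∎

## 4. Lipschitz constants

The next lemma uses an infimal convolution, as [M26] does with the Euclidean norm. We apply it to the upper envelope $M_A$, so it does not need to preserve smoothness.

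**Lemma 5.** *Let $X$ be reflexive, and let $A,B$ be constraint sets with $B$ bounded. Assume* (W$_A$) *and one of the following:*

1. $A\cap\Sigma\cap\operatorname{int}B\ne\emptyset$;
2. $A=X^*$ *and $E$ is bounded.*

*Then* (W$_{A\cap B}$) *holds.*

*Proof.* Define the convex function
$$
N(x)=\inf_{z\in X}\{M_A(z)+\sigma_B(x-z)\}.
$$
We have $\ell_{y_0}\le N\le f(y_0)+\sigma_B(\cdot-y_0)$, so $N$ is continuous. Also $N\le M_A$. By (4) and (5), every supporting affine function of $N$ belongs to $\mathcal A$ and has slope in $A\cap B$. Hence $N\le M_{A\cap B}$.

The function of $z$ being minimized is convex and lower semicontinuous, and its sublevel sets are bounded. In case 2 this is because $M=+\infty$ outside $\overline{\operatorname{conv}}\,E$. In case 1, choose $\ell\in\mathcal A$ with $\ell'\in A$ such that $B$ contains a ball of radius $r>0$ about $\ell'$. Then
$$
M_A(z)+\sigma_B(x-z)\ge\ell(x)+r\|x-z\|.
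$$
By reflexivity, the infimum is attained in both cases.

Suppose $\ell_{y_j}(x)\to M_{A\cap B}(x)$, and let $z$ attain $N(x)$. Since $G(y_j)\in B$,
$$
\liminf_j\ell_{y_j}(z)\ge M_{A\cap B}(x)-\sigma_B(x-z)\ge N(x)-\sigma_B(x-z)=M_A(z).
$$
Thus $\ell_{y_j}(z)\to M_A(z)$, and (W$_A$) shows that $(G(y_j))$ converges. ∎

### Proof of Theorem C

In (a)–(c) the jet satisfies (W), so $m$ is Fréchet differentiable at every point of $Z$. If $G$ is constant, (C) shows that $\ell_{y_0}$ is an extension, and it has all the required properties. Assume therefore that $G$ is nonconstant. Let $B_R$ be the closed ball of radius $R$ about $0$ in $X^*$.

**Proof of (c).** Apply Lemma 5 with $A=X^*$, and then Theorem B.

For (a) and (b) we need an observation.

**Claim.** *Let $R\ge L$ and $x\in Z_{B_R}\setminus Z$. If $a_j\in\mathcal A$ and $a_j(x)\to m(x)$, then $\liminf_j\|a_j'\|\ge R$.*

Since $x\notin Z$, there is $\ell\in\mathcal A$ with $\ell(x)>m(x)$. Suppose that $\|a_j'\|\le R-\delta$ along a subsequence, with $\delta>0$. Fix $t\in(0,1)$ with $t\|\ell'\|\le\delta$. Along this subsequence, $(1-t)a_j+t\ell$ belongs to $\mathcal A$ and has slope in $B_R$. Thus
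$$
M_{B_R}(x)\ge(1-t)m(x)+t\ell(x)>m(x).
$$
This contradiction proves the Claim.

**Proof of (a).** Let $R=L+\varepsilon$. At every $x$ there are $y_j$ with $\ell_{y_j}(x)\to m(x)$, and $\|G(y_j)\|\le L<R$. So the Claim gives $Z_{B_R}\subset Z$. Apply Lemma 4 and Theorem B with $K=B_R$.

**Proof of (b).** Suppose first that the dual norm is LUR. By Lemma 4 and Theorem B, it suffices to show that $m$ is Fréchet differentiable at each $x\in Z_{B_L}\setminus Z$.

Let $a$ be a supporting affine function of $m$ at $x$. Then $a\in\mathcal A$ and $\|a'\|\le L$. If $\ell_{y_j}(x)\to m(x)$, the Claim applied to $(a+\ell_{y_j})/2$ gives $\|a'+G(y_j)\|\to2L$. Hence $\|a'\|=L$ and $\|G(y_j)\|\to L$. By the definition of LUR, $G(y_j)\to a'$. Lemma 4 gives differentiability at $x$.

Suppose instead that $X$ is reflexive with Gâteaux differentiable norm. Then the dual norm is strictly convex. So the midpoint of two distinct values of $G$ lies in $\Sigma\cap\operatorname{int}B_L$, and (c) applies with $B=B_L$. This use of strict convexity follows [M26].

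**Proof of (d).** Let $[p,q]$ be a nontrivial segment in the unit sphere of $X^*$. Put $s=(p+q)/2$ and $t=(p-q)/2$. These functionals are linearly independent, so there is $w\in X$ with $s(w)=0$ and $t(w)=1$.

For $a\in\mathbb R$ and $r>0$, let
$$
\phi(a,r)=\min_{\rho\ge r}\Big(\frac{a^2}{2\rho}+\frac\rho2\Big)=
\begin{cases}|a|,&|a|\ge r,\\[2pt] \dfrac{a^2+r^2}{2r},&|a|\le r.\end{cases}
$$
This function is jointly convex, $C^1$, and nondecreasing in $r$. Hence
$$
H(x)=s(x)+\phi\big(t(x),e^{s(x)}\big)
$$
is convex and $C^1$. Let $(f,G)$ be its jet on $E=\{x:|t(x)|\ge e^{s(x)}\}$. Then $f=s+|t|$ and $G(E)=\{p,q\}$, so $L=1$. Also $\pm w\in E$, with $\ell_w=p$ and $\ell_{-w}=q$.

Choose unit vectors $v_j$ with $s(v_j)\ge1-j^{-2}$. Since $s+|t|=\max\{p,q\}\le\|\cdot\|$, we have $|t(v_j)|\le j^{-2}$. The points $x_j=-jv_j+3w/j$ satisfy
$$
s(x_j)\le-j+1/j,\qquad 2/j\le t(x_j)\le4/j.
$$
Since $e^{1-j}\le1/j$, they belong to $E$. A $1$-Lipschitz extension $F$ would satisfy
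$$
F(0)\le f(x_j)+\|x_j\|\le\frac{5+3\|w\|}{j}\longrightarrow0.
$$
But $F\ge\max\{p,q\}$. So both $p$ and $q$ would be subgradients of $F$ at $0$, contradicting differentiability. ∎

### Proof of Corollary D

Let $A=G(y_0)+V_H$, the affine hull of $DH(\mathbb R^n)$. By the necessity part of Theorem B, (W$_A$) holds. The dual norm is strictly convex, so the midpoint $p_0$ of two distinct values of $G$ lies in $A\cap\Sigma\cap\operatorname{int}B_L$. Lemma 5 gives (W$_K$) for $K=A\cap B_L$. Theorem B then gives a sharp extension $F$ that satisfies (1) and is real analytic off $Z_K$.

The convex set $A\cap\Sigma$ contains $DH(\mathbb R^n)$, so it affinely spans $A$. Every segment in it that starts at $p_0$ has an initial piece in $B_L$. Therefore $K\cap\Sigma$ also affinely spans $A$. By (1), so does $DF(\mathbb R^n)$, which means $V_F=V_H$.

Every sharp extension with this subspace has its derivatives in $K$, so all of them agree on $Z_K$. This gives the analyticity statement. The last assertion of the corollary is Theorem C(d). ∎

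## 5. On the hypotheses

### Proof of Proposition E

By Partington's theorem [P82], every Banach space has an equivalent norm with Lindenstrauss's property $\beta$. This means that there are $\rho\in[0,1)$ and unit vectors $x_i\in X$, $p_i\in X^*$ such that
$$
p_i(x_i)=1,\qquad |p_i(x_k)|\le\rho\quad(i\ne k),\qquad \|x\|=\sup_i|p_i(x)|.
$$
Put $r=(1+\rho)/2$ and $\delta=(1-\rho)/2$. Define a jet on $E=\{0\}\cup\{\pm x_i\}_i$ by
$$
\ell_0=0,\qquad \ell_{\pm x_i}=\pm p_i-r.
$$
Then $m=\max\{0,\|\cdot\|-r\}$, and $f(z)-\ell_y(z)\ge\delta$ for all distinct $y,z\in E$. In particular, (C) and (Fin) hold.

For $y\ne y'$ it follows that $(\ell_y+\ell_{y'}+\delta)/2\in\mathcal A$. So any sequence $(y_j)$ with $\ell_{y_j}(x)\to M(x)$ is eventually constant, and (W) holds. Hence (ACW) holds too, since the proof of their equivalence did not use admissibility.

By hypothesis there is an extension $F$. The function $\Phi(x)=F(x)+F(-x)$ is even, convex, coercive and $C^1$, with $\Phi(0)=0$. On $\{\Phi=1\}$, convexity gives $\langle D\Phi(x),x\rangle\ge1$. By the implicit function theorem, the Minkowski functional of $\{\Phi\le1\}$ is an equivalent norm of class $C^1$ off $0$.

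A separable space with such a norm has separable dual, and a space with separable dual is admissible [DGZ]. ∎

### Averaging is necessary

In $\ell_2$ with orthonormal basis $e_0,e_1,\dots$, take
$$
E=\{e_i\pm e_0/i:i\ge1\},\qquad f(e_i\pm e_0/i)=1/i,\qquad G(e_i\pm e_0/i)=\pm e_0.
$$
The set $E$ is closed, bounded and discrete. The jet satisfies (C) and (CW), and it satisfies (ACW) for Dirac measures.

Let $\mu_j$ be uniform on $\{e_i+e_0/i:j<i\le2j\}$, and let $y_j=e_1+(-1)^je_0$. Then $b(\mu_j)\to0$ and $\int(f-\ell_{y_j})\,d\mu_j\le2/j$, but $(G(y_j))$ diverges. So there is no extension.

### Compact sets

Let $E$ be compact and $G$ continuous, and assume (C) and (CW). Then $f$ is Lipschitz. We check (ACW).

Take $y_j,\mu_j$ as in (ACW), with $b(\mu_j)\to x$. Let $y,y'$ be cluster points of $(y_j)$, and let $\mu,\mu'$ be weak\* limits of $(\mu_j)$ along corresponding subsequences. Both measures have barycentre $x$. By (C),
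$$
\ell_{y'}(x)\le\int f\,d\mu=\ell_y(x)\le\int f\,d\mu'=\ell_{y'}(x).
$$
Hence $f=\ell_y=\ell_{y'}$ on the support of $\mu$, and (CW) gives $G(y)=G(y')$. So $(G(y_j))$ converges.

Theorems A and C(c) therefore extend [DM25, Theorem 1.6] to all reflexive spaces, with the stronger conclusion $DF(X)\subset\overline{\operatorname{conv}}\,G(E)$.

## References

[A13] D. Azagra, *Global and fine approximation of convex functions*, Proc. London Math. Soc. 107 (2013), 799–824.

[A19] D. Azagra, *Locally $C^{1,1}$ convex extensions of 1-jets*, arXiv:1905.02127.

[AM15] D. Azagra and C. Mudarra, *Global approximation of convex functions by differentiable convex functions on Banach spaces*, J. Convex Anal. 22 (2015), 1197–1205.

[AM17] D. Azagra and C. Mudarra, *Whitney extension theorems for convex functions of the classes $C^1$ and $C^{1,\omega}$*, Proc. London Math. Soc. 114 (2017), 133–158.

[AM19] D. Azagra and C. Mudarra, *Global geometry and $C^1$ convex extensions of 1-jets*, Anal. PDE 12 (2019), 1065–1099.

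[AM20] D. Azagra and C. Mudarra, *Convex $C^1$ extensions of 1-jets from compact subsets of Hilbert spaces*, C. R. Math. 358 (2020); arXiv:1911.04166.

[De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[DGZ] R. Deville, G. Godefroy and V. Zizler, *Smoothness and Renormings in Banach Spaces*, Longman, 1993.

[DM25] T. Deck and C. Mudarra, *Differentiable convex extensions with sharp Lipschitz constants*, arXiv:2512.13324.

[M26] C. Mudarra, *The sharp Whitney extension theorem for convex $C^1$ Lipschitz functions*, arXiv:2602.05642.

[P82] J. R. Partington, *Norm attaining operators*, Israel J. Math. 43 (1982), 273–276.

[Ph] R. R. Phelps, *Convex Functions, Monotone Operators and Differentiability*, 2nd ed., Lecture Notes in Math. 1364, Springer, 1993.

[W34] H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934), 63–89.
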